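\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem (Totik; Denisov and Yattselev)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Varying weights with rough equilibrium densities]{Szeg\H{o} Asymptotics for Varying Weights with Rough Equilibrium Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totik's theorem and its extensions by Denisov and Yattselev give strong asymptotics of orthogonal polynomials with varying weights when the equilibrium densities are equicontinuous and obey two-sided power bounds. We remove both requirements. For a fixed equilibrium measure, it suffices that its density with respect to the arcsine law lie in some $L^p$, $p>1$, and have an integrable logarithm. Neither condition can be weakened without losing the asymptotics of the norms. We also find sharp conditions on the measure of orthogonality when the equilibrium supports tend to a subinterval or to a point.
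\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the strong behavior of polynomials orthogonal with respect to a weight that changes with the degree. Such polynomials appear in rational approximation, in random matrix theory, and as factors of the multiple orthogonal polynomials of Angelesco systems \cite{ADY,DY}. Their behavior is governed by the equilibrium measure of the weight. We ask how much regularity this measure must have.

We follow the notation of \cite{DY}. Let $T_n(\sigma)$ be the $n$-th monic orthogonal polynomial of a measure $\sigma$ on $\R$, and put
\[
E_n(\sigma):=\int T_n^2(\sigma)\,d\sigma=\min\Big\{\int|P|^2d\sigma:\ P(z)=z^n+\cdots\Big\}.
\]
Denote by $\omega_I$ the arcsine distribution of an interval $I$ and by $v_I$ the Radon--Nikodym derivative of a measure $\mu$ with respect to $\omega_I$. We call $\mu$ a \emph{Szeg\H{o} measure} on $I$ if $\log v_I\in L^1(\omega_I)$. Throughout, $\Delta=[-1,1]$ and $v=v_\Delta$. The substitution
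\begin{equation}\label{jouk}
z=(\zeta+\zeta^{-1})/2,\qquad \zeta\in\D,
\end{equation}
identifies $D_\Delta:=\overline\C\setminus\Delta$ with the unit disk. The Szeg\H{o} function $G(\mu;z)$ is the outer function in $D_\Delta$ that is positive at infinity and whose boundary values satisfy $|G|^2=v$. In particular, $G^2(\mu;\infty)=\exp\int\log v\,d\omega_\Delta$. For probability measures $\omega_n$, set
\[
V^{\omega_n}(z):=-\int\log|z-x|\,d\omega_n(x),\qquad F_n(z):=\exp\Big(n\int\log(z-x)\,d\omega_n(x)\Big).
\]
On the support of its equilibrium measure $\omega_n$, a weight $w_n^{2n}$ is a constant multiple of $e^{2nV^{\omega_n}}$. For measures $\sigma_n$ of the form $e^{2nV^{\omega_n}}\mu$, one expects that
\begin{align}
T_n(\sigma_n)(z)&=(1+o(1))F_n(z)\frac{G(\mu;\infty)}{G(\mu;z)}\quad\text{locally uniformly in }D_\Delta,\label{poly}\\
E_n(\sigma_n)&=(2+o(1))G^2(\mu;\infty).\label{norm}
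\end{align}

\begin{known}
Let the probability densities $\omega_n'$ on $\Delta$ be uniformly equicontinuous on compact subsets of $(-1,1)$. Assume that, for some $a,b>-1$ and $\tau>0$,
\begin{equation}\label{old}
\omega_n'(x)\lesssim(1-x^2)^a,\ \ |x|<1,\qquad \omega_n'(x)\gtrsim(1-x^2)^b,\ \ |x|\le1-n^{-\tau}.
\end{equation}
If $\mu$ is a Szeg\H{o} measure supported on $\Delta$, then \eqref{poly} and \eqref{norm} hold for $\sigma_n=e^{2nV^{\omega_n}}\mu$.
\end{known}

The theorem originates in \cite[Theorem~14.4]{Totik}, where $\mu$ is absolutely continuous. Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL} allowed $\mu$ to have a singular part and to vary with $n$, for a fixed equilibrium measure. The form above is a case of \cite[Theorem~3.1]{DY}, where both measures vary. The same paper treats supports converging to a subinterval \cite[Theorem~4.3]{DY} or to a point \cite[Theorem~5.1]{DY}. The results on an interval combine the theory of reciprocal polynomial weights \cite{CL} with the approximation theorem \cite[Theorem~10.2]{Totik}, which is the source of the equicontinuity assumption and of \eqref{old}. Smoother weights admit finer asymptotics, see \cite{MM}.

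Our main result is Theorem~\ref{thm:main}. For a fixed measure $\omega_n=\rho\,\omega_\Delta$, it gives \eqref{poly} and \eqref{norm} for every Szeg\H{o} measure $\mu$ as soon as
\begin{equation}\label{fixed}
\rho\in L^p(\omega_\Delta)\ \text{ for some }p>1\qquad\text{and}\qquad\log\rho\in L^1(\omega_\Delta).
\end{equation}
Thus, on every subinterval, $\rho$ may be unbounded and have essential infimum zero. Theorem~\ref{thm:sharp} shows that neither half of \eqref{fixed} can be relaxed. In particular, \eqref{norm} can fail for a continuous density that vanishes at only one point. The counterexamples there concern \eqref{norm}; we do not claim that they also violate \eqref{poly}.

Theorem~\ref{thm:sub} deals with supports tending to a subinterval. It removes the edge and growth conditions of \cite{DY} and determines exactly when the uniform Szeg\H{o} condition is needed. It covers every convex external field on $\R$. In Theorem~\ref{thm:point}, on collapsing supports, we replace the strong Szeg\H{o} condition with exponent $\gamma<1$ by a sharp endpoint condition and obtain a rate.

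All of the positive results rest on Theorem~\ref{thm:approx}, which takes the place of both \cite[Theorem~10.2]{Totik} and \cite{CL}. Its proof uses two known ideas. One is the discretization of a potential by placing zeros at centers of mass, see \cite{Totik,BH}. The other, from the Beurling--Malliavin multiplier theorem \cite{MNH,BH}, is to absorb an error by perturbing the distribution of zeros with the help of a regular majorant. Here the majorant is built from a stopping-time partition adapted to the equilibrium measure.

\section{Weighted Polynomials for Rough Densities}\label{sec:approx}

Let $\omega_n=\rho_n\omega_\Delta$ be probability measures and put $\varrho_n(t):=\rho_n(\cos t)$. Assume that
\emph{
\begin{itemize}
\item[$(D_1)$] the functions $\rho_n$ are bounded in $L^p(\omega_\Delta)$ for some $p>1$;
\item[$(D_2)$] the functions $\log^-(\rho_n+1/n)$ are uniformly integrable with respect to $\omega_\Delta$, where $\log^-:=\max\{-\log,0\}$;
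\item[$(D_3)$] $\sup_{|s|\le1/n}\|\varrho_n(\cdot+s)-\varrho_n\|_{L^1(0,\pi)}\to0$ as $n\to\infty$.
\end{itemize}}
We refer to these conditions together as $(D)$. They follow from \eqref{fixed} when $\rho_n=\rho$. They also follow from the assumptions of the theorem quoted above. Indeed, the upper bound in \eqref{old} gives $(D_1)$, and together with equicontinuity it gives $(D_3)$. The lower bound gives $(D_2)$, because $\log^-(\rho_n+1/n)\le\log n$ on the excluded set, whose arcsine measure is $\mathcal O(n^{-\tau/2})$. Note that $(D_1)$ makes $V^{\omega_n}$ continuous in $\C$. Everywhere below, $n$ may run along any infinite set of positive integers.

\begin{theorem}\label{thm:approx}
Assume $(D)$, and let $g$ be a smooth, real, even, $2\pi$-periodic function with mean zero. There are real monic polynomials $P_n$ of degree $n$ and real continuous functions $N_n$ such that
\begin{equation}\label{approx}
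|P_n(\cos t)|e^{nV^{\omega_n}(\cos t)}\le\big(2|\cos\pi N_n(t)|+o(1)\big)e^{-g(t)}
\end{equation}
uniformly on $[0,\pi]$, and
\begin{equation}\label{weak}
\int_0^\pi e^{2\pi\ic N_n(t)}f(t)\,dt\to0\qquad\text{for every }f\in L^1(0,\pi).
\end{equation}
Relation \eqref{weak} also holds for $N_n^0(t):=n\omega_n([\cos t,1])$.
\end{theorem}

Let $\hat g$ solve the Dirichlet problem in $D_\Delta$ with data $g(\arccos x)$. Since $\log|P_n|+nV^{\omega_n}$ is subharmonic in $D_\Delta$, \eqref{approx} implies that
\begin{equation}\label{plane}
|P_n(z)|e^{nV^{\omega_n}(z)}\le(2+o(1))e^{-\hat g(z)}\quad\text{uniformly in }\C.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:approx}}

We split the argument into five lemmas. The index $n$ is assumed large and is mostly suppressed. Let $\nu$ be the even periodic measure on $\R$ with density $\nu'=n\varrho/\pi$, so that $\nu([0,\pi])=n$. After decreasing $p$, conditions $(D_1)$, $(D_3)$ and H\"older's inequality give
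\[
\eta_n:=\sup_{|s|\le1/n}\|\varrho(\cdot+s)-\varrho\|_{L^p(-\pi,\pi)}\to0.
\]
Put $p'=p/(p-1)$. Choose $R$ of the form $\pi2^{-i}$ so that
\[
L:=nR\to\infty,\qquad L\le\sqrt n,\qquad L^4\eta_n\to0.
\]

Write $3I$ for the concentric triple of an interval $I$. Call $I$ \emph{admissible} if
\begin{equation}\label{adm}
\nu(I)\ge4\qquad\text{and}\qquad\int_{3I}\varrho^p\,dt\le n|I|^2.
\end{equation}
The interval $[0,\pi]$ is admissible. Starting from it, bisect an interval whenever it is longer than $R$ and both of its halves are admissible. This partitions $[0,\pi]$ into admissible intervals, which we call \emph{terminal}. A terminal interval $Q$ is \emph{regular} if $|Q|=R$ and
\begin{equation}\label{reg}
a=a_Q:=\frac{\nu(3Q)}{3R}\ge\frac{\sqrt L}R,\qquad\int_{3Q}|\nu'-a|^p\,dt\le L^{-p}R^{1-p}.
\end{equation}
The other terminal intervals are \emph{exceptional} and are denoted by $J$. We extend the partition to $\R$ evenly and periodically.

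\begin{lemma}\label{lem:part}
The sum of $|J|\log(n|J|)$ over the exceptional intervals $J\subset[0,\pi]$ tends to zero. In particular, so does their total length.
\end{lemma}
\begin{proof}
Each $J$ is of at least one of three types.

{\bf 1.} Either $J$ has a half $I$ with $\nu(I)<4$, or $|J|=R$ and the first inequality in \eqref{reg} fails, in which case we set $I=J$. In both cases the mean of $\varrho+1/n$ over $I$ is $\lesssim(n|J|)^{-1/2}$. As $n|J|\ge L\to\infty$, Jensen's inequality yields
\[
|J|\log(n|J|)\lesssim\int_J\log^-(\varrho+1/n)\,dt.
\]
By $(D_2)$, these intervals have total length $\mathcal O(1/\log L)$. By $(D_2)$ again, their contribution tends to zero.

{\bf 2.} The interval $J$ has a half $I$, $|I|\ge R$, that violates the second inequality in \eqref{adm}. Then
\[
|J|\log(n|J|)\lesssim\frac{\log(n|I|)}{n|I|}\int_{3I}\varrho^p\,dt.
\]
Triples of dyadic intervals of equal length have bounded overlap. By $(D_1)$, the total contribution is $\lesssim\sum_{j\ge0}(2^jL)^{-1}\log(2^jL)\to0$.

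{\bf 3.} We have $|J|=R$ and the second inequality in \eqref{reg} fails. Summing over all dyadic $Q\subset[0,\pi]$ of length $R$ and using Jensen's inequality, we get
\[
\sum_Q\int_{3Q}|\nu'-a_Q|^p\,dt\lesssim\sup_{|s|\le3R}\|\nu'(\cdot+s)-\nu'\|_p^p\lesssim(nL\eta_n)^p.
\]
So the intervals of this type have total length $\lesssim(L^3\eta_n)^p=o(1/L)$, while $\log(n|J|)=\log L$ for each of them.
\end{proof}

For a periodic function $f$, let $\bar f$ be its mean and set
\[
\Lambda f(x):=\int_0^\infty\frac{2f(x)-f(x+t)-f(x-t)}{t^2}\,dt,\qquad\text{so that}\quad\Lambda e^{\ic kx}=\pi|k|e^{\ic kx}.
\]
For $j\ge0$, let $r_j=2^jR$ and let $B_j\subset\R$ be the union of the exceptional intervals of length at least $r_j$. Only finitely many $B_j$ are nonempty. Put $k_r(t)=r/(t^2+r^2)$ and $b_j=k_{r_j}*\mathbf 1_{B_j}$. Then $0\le b_j\le\pi$ on $\R$ and $b_j\ge1/2$ on $B_j$.

\begin{lemma}\label{lem:maj}
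For every fixed $A\ge1$ there is a smooth, even, periodic function $h=h_n\ge0$ such that $\bar h\to0$ and
\begin{align}
&h\ge\frac1\pi\sum_jb_j,&&A|\Lambda h|\le\frac{\log L}R&&\text{on }\R,\label{h1}\\
&h\ge\log(n|J|),&&A\Lambda h\ge-\frac1{|J|}&&\text{on each exceptional }J.\label{h2}
\end{align}
\end{lemma}
\begin{proof}
Fix a smooth concave $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1/2,\infty)$. For a constant $K\ge1$, define
\[
\beta_j=Kk_{Kr_j}*\mathbf 1_{B_j},\qquad\psi_j=\chi(\beta_j),\qquad h=(\log L)\,\psi_0+\sum_{j\ge0}\psi_j.
\]
Since $Kk_{Kr}\ge k_r$, we have $\beta_j\ge b_j$. Hence $\psi_j\ge\min\{b_j,1\}\ge b_j/\pi$ everywhere and $\psi_j=1$ on $B_j$. This gives both lower bounds for $h$. Also $\bar\psi_j\lesssim\bar\beta_j\lesssim K|B_j\cap[0,\pi]|$, so $\bar h\to0$ by Lemma~\ref{lem:part}.

Next, $|\beta_j^{(i)}|\lesssim\beta_j(Kr_j)^{-i}$ for $i=1,2$, and $\chi',\chi''$ vanish on $[1/2,\infty)$. Thus $|\psi_j''|\lesssim(Kr_j)^{-2}$, and therefore $|\Lambda\psi_j|\lesssim1/(Kr_j)$, with absolute constants. Moreover, $\Lambda\psi_j\ge0$ on $B_j$, where $\psi_j$ attains its maximum. It follows that $|\Lambda h|\lesssim\log L/(KR)$ on $\R$ and that
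\[
-\Lambda h\lesssim\sum_{r_j>|J|}\frac1{Kr_j}\le\frac1{K|J|}\quad\text{on }J.
\]
Take $K$ to be a large absolute multiple of $A$.
\end{proof}

From now on $A:=6+10p'+8\pi$. We perturb $\nu$ to the signed measure $\tilde\nu$ with density
\[
\tilde\nu'=\nu'+\tau,\qquad\tau:=\pi^{-2}\Lambda(Ah+g),
\]
and put $N(x)=N_n(x):=\int_0^x\tilde\nu'\,dt$. The function $N$ is odd and $N(x+2\pi)=N(x)+2n$. Since $\Lambda g$ is a fixed bounded function, $R\to0$, and $\max|J|\to0$, Lemma~\ref{lem:maj} gives
\begin{equation}\label{tau}
|\tau|\le\frac{\log L}R\quad\text{on }\R,\qquad\tau\ge-\frac1{4|J|}\quad\text{on each exceptional }J.
\end{equation}

\begin{lemma}\label{lem:N}
Every terminal interval has $\tilde\nu$-mass at least $3$, and
\begin{equation}\label{mono}
N(y)\ge N(x)-1/2\qquad\text{for }y\ge x.
\end{equation}
If $Q$ is regular, $a=a_Q$, and $I\subset3Q$ is an interval, then
\begin{equation}\label{lin}
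\int_I|\tilde\nu'-a|\,dt\le\delta\big((a|I|)^{1/p'}+a|I|\big),\qquad\delta:=\frac{\log L}{\sqrt L}\to0.
\end{equation}
Moreover, \eqref{weak} holds for both $N_n$ and $N_n^0$.
\end{lemma}
\begin{proof}
By \eqref{reg} and H\"older's inequality, $\int_I|\nu'-a|\,dt\le L^{-1}(|I|/R)^{1/p'}$. Together with \eqref{tau} and $1/R\le a/\sqrt L$, this proves \eqref{lin}. On $Q$ we have $a+\tau\ge0$, so the negative part of $\tilde\nu$ satisfies $\tilde\nu^-(Q)\le1/L$, while $\tilde\nu(Q)\ge\sqrt L-\log L-1\ge3$. On an exceptional interval, \eqref{adm} and \eqref{tau} give $\tilde\nu^-(J)\le1/4$ and $\tilde\nu(J)\ge3$. Any interval consists of whole terminal intervals and at most two partial ones, whence \eqref{mono}.

Cut a regular $Q$ into pieces of length $1/a$ and a remainder of length at most $R/\sqrt L$. On each piece, $N$ is within $2\delta$ of a linear function of slope $a$. Hence $|\int_Qe^{2\pi\ic N}dt|\lesssim\delta|Q|$. By Lemma~\ref{lem:part} and since $R\to0$, \eqref{weak} holds for indicators of intervals, and so for all $f\in L^1$. The same argument with $\tau=0$ applies to $N_n^0$.
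\end{proof}

Although $N$ need not be monotone, it can be discretized by means of supporting lines. Let $W(x)=\int_0^xN\,dt$. This function is even, $C^1$, and of quadratic growth. For $k\in\Z$, let $\ell_k$ be the largest affine function of slope $k$ lying below $W$, and let $t_k$ be a point of contact. Then $N(t_k)=k$. Adding the inequalities $\ell_{k+1}(t_k)\le\ell_k(t_k)$ and $\ell_k(t_{k+1})\le\ell_{k+1}(t_{k+1})$ shows that $t_k<t_{k+1}$. Define
\[
W_*:=\sup_k\ell_k,\qquad Z:=W_*-W\le0.
\]
On $[t_k,t_{k+1}]$ we have $W_*=\max\{\ell_k,\ell_{k+1}\}$, that is,
\begin{equation}\label{Z}
Z(y)=-\min\Big\{\int_{t_k}^y(N-k)\,dt,\ \int_y^{t_{k+1}}(k+1-N)\,dt\Big\}.
\end{equation}
The lines $\ell_k$ and $\ell_{k+1}$ cross at a point $\xi_k\in(t_k,t_{k+1})$, and $W_*''=\sum_k\delta_{\xi_k}$. The symmetries of $W$ imply that $Z$ is even and periodic, $\xi_{-k-1}=-\xi_k$, and $\xi_{k+2n}=\xi_k+2\pi$. Hence $\xi_0,\dots,\xi_{n-1}\in(0,\pi)$, and we set
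\[
P_n(z):=\prod_{k=0}^{n-1}(z-\cos\xi_k).
\]

\begin{lemma}\label{lem:Z}
We have $|Z'|\le2$. Further, $|Z|\le2|I|$ on each terminal interval $I$, and $|Z|\le8/a_Q$ on $3Q$ for each regular $Q$. For $x\notin\{\xi_k\}$,
\begin{equation}\label{ident}
\log|P_n(\cos x)|+nV^{\omega_n}(\cos x)=\Lambda Z(x)-Ah(x)+A\bar h-g(x).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{mono}, $k-1/2\le N\le k+3/2$ on $[t_k,t_{k+1}]$, so $|Z'|\le2$. If $N(y)-N(x)\ge3$ and $x<y$, pick an integer $k$ with $N(x)+1/2<k<N(y)-1/2$. Then \eqref{mono} forces $t_k\in[x,y]$, and $Z(t_k)=0$. This applies to terminal intervals and, by \eqref{lin}, to subintervals of $3Q$ of length $4/a_Q$. The bounds on $Z$ follow.

For a periodic signed measure $\sigma$, let
\[
U\sigma(x)=\int_{[-\pi,\pi)}\log\Big|2\sin\frac{x-t}2\Big|\,d\sigma(t).
\]
Since $2|\cos x-\cos t|=|2\sin\frac{x-t}2|\,|2\sin\frac{x+t}2|$, the left-hand side of \eqref{ident} equals $U(W_*''-\nu)=UZ''+U\tau$. The operator $U$ annihilates constants and multiplies $e^{\ic kx}$, $k\ne0$, by $-\pi/|k|$. Comparing Fourier coefficients gives $U\tau=A\bar h-Ah-g$ and $UZ''=\Lambda Z$. The last identity holds pointwise off $\{\xi_k\}$, where both sides are continuous because $\tilde\nu'$ is locally in $L^p$.
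\end{proof}

Since $\bar h\to0$, the next lemma and \eqref{ident} complete the proof of Theorem~\ref{thm:approx}.

\begin{lemma}\label{lem:est}
It holds that $\exp(\Lambda Z-Ah)\le2|\cos\pi N|+o(1)$ uniformly on $\R$.
\end{lemma}
\begin{proof}
Let $Y(x,t)=2Z(x)-Z(x+t)-Z(x-t)$. The convexity of $W_*$ gives
\begin{equation}\label{Y1}
Y(x,t)\le W(x+t)+W(x-t)-2W(x)\le t\,\tilde\nu^+([x-t,x+t]).
\end{equation}
Because $Z\le0$ and $|Z'|\le2$, we also have
\begin{equation}\label{Y2}
Z(x)-Z(y)\le\min\{2|x-y|,|Z(y)|\}.
\end{equation}
Write $\Lambda Z=\Lambda_0+\Lambda_1$, where $\Lambda_0(x)=\int_0^RY(x,t)t^{-2}dt$.

Let $|x-y|\ge R$. If $y$ lies in a regular interval, then $|Z(y)|\le8R/\sqrt L$. If $y$ lies in an exceptional interval $J$, choose $j\ge0$ with $r_j\le\min\{|x-y|,|J|\}<2r_j$. Then $y\in B_j$, and \eqref{Y2} is at most $4r_j\le8|x-y|^2k_{r_j}(x-y)$. Thus, by \eqref{h1},
\begin{equation}\label{far}
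\Lambda_1(x)=\int_{|x-y|\ge R}\frac{Z(x)-Z(y)}{|x-y|^2}\,dy\le\frac{16}{\sqrt L}+8\sum_jb_j(x)\le\frac{16}{\sqrt L}+8\pi h(x).
\end{equation}
To estimate $\Lambda_0$, we distinguish two cases.

{\bf 1.} Let $x$ belong to an exceptional interval $J$. For $t\le R$, \eqref{adm}, \eqref{tau} and H\"older's inequality yield
\[
\tilde\nu^+([x-t,x+t])\le(n|J|)^{2/p}(2nt)^{1/p'}+2t\log L/R.
\]
Put $r=n^{-1}(n|J|)^{-2p'/p}$. Using \eqref{Y1} for $t\le r$, and $Y\le4t$ for $r\le t\le R$, we obtain
\[
\Lambda_0(x)\le2p'+1+4\log(R/r)\le(5+10p')\log(n|J|).
\]
By \eqref{h2}, \eqref{far} and the choice of $A$,
\[
\Lambda Z(x)-Ah(x)\le-h(x)+16/\sqrt L\le-\log L+16/\sqrt L\to-\infty.
\]

{\bf 2.} It remains to consider points $x_n$ in regular intervals $Q_n$. Passing to a subsequence, we may assume that $N(x_n)-k_n\to c\in[0,1]$ for some integers $k_n$. In view of \eqref{far}, it suffices to show that
\begin{equation}\label{near}
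\limsup_{n\to\infty}\Lambda_0(x_n)\le\log|2\cos\pi c|.
\end{equation}
Let $a=a_{Q_n}$, so that $aR\to\infty$. By \eqref{lin}, $N(x_n+s/a)-k_n\to s+c$ locally uniformly in $s$. Together with \eqref{mono}, this shows that $a(t_{k_n+i}-x_n)\to i-c$ for each $i\in\Z$. Hence, by \eqref{Z},
\[
aZ(x_n+s/a)\to Z_\infty(s+c),\qquad Z_\infty(s):=-\tfrac12\dist^2(s,\Z).
\]
Now
\[
\Lambda_0(x_n)=\int_0^{aR}\frac{aY(x_n,s/a)}{s^2}\,ds.
\]
For $s\le1$, the integrand is bounded above by a constant times $s^{1/p'-1}$, by \eqref{Y1} and \eqref{lin}. For $s\ge1$, it is at most $16/s^2$, by \eqref{Y2} and Lemma~\ref{lem:Z}. Fatou's lemma gives $\limsup\Lambda_0(x_n)\le\Lambda Z_\infty(c)$. Finally, $Z_\infty''=\sum_{k\ne0}(-1)^ke^{2\pi\ic ks}$, so
\[
\Lambda Z_\infty(c)=-\sum_{k\ge1}\frac{(-1)^k\cos2\pi kc}k=\log|2\cos\pi c|,
\]
both sides being $-\infty$ when $c=1/2$. This proves \eqref{near}.
\end{proof}

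\section{OPs with Varying Weights and Rough Densities}\label{sec:main}

Let $\mu_n$ be finite measures on $\R$, not necessarily supported on $\Delta$, and let $v_n$ be their Radon--Nikodym derivatives with respect to $\omega_\Delta$. Assume that
\emph{
\begin{itemize}
\item[$(A)$] there is a finite measure $\mu=v\omega_\Delta+\mu^s$ on $\Delta$, with $\mu^s$ singular, such that $\limsup_n\int f\,d\mu_n\le\int f\,d\mu$ for every bounded continuous $f\ge0$ on $\R$;
\item[$(B)$] $\log v_n$ and $\log v$ belong to $L^1(\omega_\Delta)$, and $\log v_n\to\log v$ in this space.
\end{itemize}}

\begin{theorem}\label{thm:main}
Under conditions $(A)$, $(B)$ and $(D)$, formulae \eqref{poly} and \eqref{norm} hold for $\sigma_n=e^{2nV^{\omega_n}}\mu_n$.
\end{theorem}

The results of \cite{DY} carry an additional factor $e^{h_n}$, with $h_n$ in a compact set of continuous functions. Along a subsequence on which $h_n$ converges uniformly, this factor can be included in $\mu_n$ without affecting $(A)$ and $(B)$. Hence Theorem~\ref{thm:main} contains \cite[Theorem~3.1]{DY}, including the uniformity in $h_n$. The same remark applies in Section~\ref{sec:sub}.

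Each part of $(D)$ is needed. The first assertion below shows that Szeg\H{o}'s condition characterizes the lower bounds on the density that guarantee the asymptotics.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $0\le\lambda\in L^p(\omega_\Delta)$, $p>1$, and $\int\lambda\,d\omega_\Delta<1$. Consider the probability measures $\omega=\rho\,\omega_\Delta$ for which $\rho-\lambda$ is continuous and nonnegative. If $\log\lambda\in L^1(\omega_\Delta)$, then \eqref{poly} and \eqref{norm} hold for $e^{2nV^\omega}\mu$, for all such $\omega$ and all Szeg\H{o} measures $\mu$ on $\Delta$. Otherwise, one such $\omega$ satisfies
\begin{equation}\label{blow}
\limsup_{n\to\infty}E_n\big(e^{2nV^\omega}\omega_\Delta\big)=\infty.
\end{equation}
\item[(ii)] Let $\Psi\ge1$ be nondecreasing and $\liminf_{s\to\infty}\log\Psi(s)/\log s=0$. Then \eqref{blow} holds for some probability measure $\omega=\rho\,\omega_\Delta$ with continuous potential such that $\rho\Psi(\rho)$ and $\log\rho$ belong to $L^1(\omega_\Delta)$.
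\item[(iii)] There are densities $1/2\le\rho_n\le3/2$ for which \eqref{norm} fails with $\mu=\omega_\Delta$.
\end{itemize}
\end{theorem}

For example, $\lambda(x)=e^{-1/|x|}$ produces a continuous density, positive except possibly at the origin, that satisfies \eqref{blow}.

\subsection{Proof of Theorem~\ref{thm:main}}

Write $T_n=T_n(\sigma_n)$, $E_n=E_n(\sigma_n)$, and $\gamma=G(\mu;\infty)$.

\begin{lemma}\label{lem:up}
It holds that $\limsup E_n\le2\gamma^2$.
\end{lemma}
\begin{proof}
Take $g$, $P_n$, $N_n$ as in Theorem~\ref{thm:approx} and let $\psi=e^{-2\hat g}$, a bounded continuous function. The masses of $\mu_n$ are bounded by $(A)$. So \eqref{approx} and \eqref{plane} give
\[
E_n\le\int P_n^2\,d\sigma_n\le4\int\psi\,d\mu_n-\frac4\pi\int_0^\pi\sin^2(\pi N_n(t))\,\big(\psi\min\{v_n,v\}\big)(\cos t)\,dt+o(1).
\]
By $(B)$, $\min\{v_n,v\}\to v$ in $L^1(\omega_\Delta)$. By \eqref{weak}, $4\sin^2\pi N_n\to2$ weak-$*$ in $L^\infty$. Therefore
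\begin{equation}\label{up}
\limsup_{n\to\infty}E_n\le4\int\psi\,d\mu-2\int\psi v\,d\omega_\Delta=2\int\psi\,d(v\omega_\Delta+2\mu^s).
\end{equation}
Lift $v\omega_\Delta+2\mu^s$ symmetrically to the unit circle, and let $\Phi_k^*$ be the reversed monic orthogonal polynomials of the lift. They have real coefficients and no zeros in $\overline\D$, and $\Phi_k^*(0)=1$. So we may take $g(t)=-\log|\Phi_k^*(e^{\ic t})|$. The last integral in \eqref{up} is then the squared norm of $\Phi_k^*$. It tends to $\exp\int\log v\,d\omega_\Delta=\gamma^2$ as $k\to\infty$, by Szeg\H{o}'s theorem \cite[Theorem~2.3.1]{Simon}.
\end{proof}

The remaining step adapts Szeg\H{o}'s Hilbert space argument \cite[Chapter~12]{Szego}.

\begin{lemma}\label{lem:low}
Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
We work in the variable $\zeta$ from \eqref{jouk}, with norms taken for the normalized arclength $m$ on the circle. Let $G_n=G(\mu_n;\cdot)$ and $\gamma_n=G(\mu_n;\infty)$. By $(B)$, $G_n\to G(\mu;\cdot)$ locally uniformly, and in particular $\gamma_n\to\gamma$. The function $\zeta^nF_n$ and its reciprocal are bounded and holomorphic in $\D$. Thus
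\[
f_n:=T_nG_n/F_n\in H^2(\D),\qquad f_n(0)=\gamma_n,\qquad\|f_n\|^2\le E_n.
\]
At $\zeta=e^{\ic t}$ we have $F_n=|F_n|e^{-\ic\pi N_n^0(t)}$, where $N_n^0$ is extended to $(-\pi,\pi)$ as an odd function. Since $T_n$ is real on $\Delta$,
\[
f_n=u_n\overline{f_n},\qquad u_n:=e^{2\pi\ic N_n^0}G_n/\overline{G_n}.
\]
By $(B)$ and Kolmogorov's theorem on conjugate functions, the unimodular functions $G_n/\overline{G_n}$ converge in measure. Hence \eqref{weak} implies that $u_n\to0$ weakly in $L^2(m)$. Moreover, $\int f_n\,dm=\gamma_n$ and $\int f_n\overline{u_n}\,dm=\int\overline{f_n}\,dm=\gamma_n$. Consequently,
\[
0\le\|f_n-\gamma_n(1+u_n)\|^2=\|f_n\|^2-2\gamma_n^2+2\gamma_n^2\operatorname{Re}\int u_n\,dm\le E_n-2\gamma^2+o(1).
\]
Lemma~\ref{lem:up} now gives \eqref{norm} and shows that $\|f_n-\gamma_n(1+u_n)\|\to0$. So $f_n\to\gamma$ weakly in $H^2(\D)$, and therefore locally uniformly in $\D$. This is \eqref{poly}.
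\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The obstruction is that a narrow cluster of mass $3/4$ forces a whole zero of the polynomial. It is akin to the growth of Widom factors on sets with many gaps, see \cite{GH}.

Put $d=10^{-8}$ and let $C_0$ be a large absolute constant. Given an interval $J\subset(0,\pi)$, let $s$ be the affine coordinate that identifies $J$ with $[-1,1]$. For an integer $M\ge1$, the \emph{$M$-clusters} of $J$ are the intervals
\[
(j-1)d/M\le s\le(j-1)d/M+\epsilon,\qquad j=1,\dots,M,\quad\epsilon:=e^{-C_0M}\le d/(2M).
\]
A measure $\nu$ is \emph{$M$-clustered} on $J$ if $\nu_{|J}=\nu_c+\nu_b$ with positive $\nu_c,\nu_b$, where $\nu_c$ is carried by the clusters and gives each of them mass $3/4$, and $\nu_b$ has mass at most $1$.

\begin{lemma}\label{lem:loss}
Let $\omega$ be a probability measure on $\Delta$ with continuous potential, and let $\nu$ be the image of $n\omega$ on $[0,\pi]$ under $\arccos$. Suppose that $\nu$ is $M_J$-clustered on each of finitely many intervals $J$ with disjoint interiors. Then, with absolute constants $c,C>0$,
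\[
\log E_n\big(e^{2nV^\omega}\omega_\Delta\big)\ge c\sum_JM_J|J|-C.
\]
\end{lemma}
\begin{proof}
Let $T_n$ and $E_n$ correspond to $e^{2nV^\omega}\omega_\Delta$, and set
\[
f(t)=E_n^{-1/2}|T_n(\cos t)|e^{nV^\omega(\cos t)},\qquad t\in\C.
\]
Then $f(\bar t)=f(t)$. For $\operatorname{Im}t>0$, $f$ is the modulus of a function of $\zeta=e^{\ic t}$ that has unit norm in $H^2(\D)$ and equals $E_n^{-1/2}$ at the origin. By the Hardy--Littlewood theorem \cite[Chapter~1]{Duren}, $f^*(t):=\sup_yf(t+\ic y)$ satisfies $\int_0^\pi(f^*)^2dt\lesssim1$. Let $m_J^2$ be the mean of $(f^*)^2$ over $J$.

Fix $J$, write $M=M_J$, and use the coordinate $s$. Let $u_c(s)=\int\log|s-y|\,d\nu_c(y)$ and define $u_b$ similarly. In the disk $|s|<1$, the function $u_c+u_b+nV^\omega(\cos t)$ is harmonic. So there is a holomorphic $\varphi$ in this disk with
\[
|\varphi|=fe^{u_c+u_b}.
\]
In the disk, $e^{u_c}\le2^M$ and $e^{u_b}\le2$. The area integral of $f$ over the disk is at most $4m_J$. Hence some circle $\Gamma=\{|s|=r\}$, $1/2<r<1$, satisfies $\int_\Gamma|\varphi||ds|\lesssim2^Mm_J$.

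The $j$-th cluster contains a point $y_j$ with $f^2(y_j)\le2m_J^2/\epsilon$. As $e^{u_c(y_j)}\le\epsilon^{3/4}$, we get $|\varphi(y_j)|\lesssim\epsilon^{1/4}m_J$. Let $\Pi(s)=\prod_j(s-y_j)$. Then $|\Pi|\ge4^{-M}$ on $\Gamma$, and
\[
|\Pi'(y_j)|\ge(d/2M)^{M-1}(j-1)!\,(M-j)!\ge(d/4e)^{M-1}.
\]
For $s\in J':=[-2d,-d]$ we have $|\Pi(s)|\le(3d)^M$ and $e^{-u_c(s)}\le d^{-3M/4}$. Hermite's interpolation formula
\[
\varphi(s)=\sum_j\frac{\varphi(y_j)\Pi(s)}{\Pi'(y_j)(s-y_j)}+\frac{\Pi(s)}{2\pi\ic}\oint_\Gamma\frac{\varphi(w)\,dw}{\Pi(w)(w-s)}
\]
therefore gives, on $J'$,
\[
fe^{u_b}\lesssim m_J\Big(M\epsilon^{1/4}(4e/d^2)^M+(24d^{1/4})^M\Big)\lesssim m_Je^{-M},
\]
provided $C_0$ is large enough. The mean of $-u_b$ over $J'$ is bounded above by an absolute constant. So the mean of $\log f$ over $J'$ is at most $C+m_J^2-M$.

In the variable $t$, the interval $J'$ has length $d|J|/2$. Outside these intervals we use $\log f\le f^2$. By subharmonicity,
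\[
-\frac\pi2\log E_n\le\int_0^\pi\log f\,dt\le\pi+\frac d2\sum_J|J|\big(C+m_J^2-M_J\big).
\]
Since $\sum_J|J|m_J^2\lesssim1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
The first claim is a case of Theorem~\ref{thm:main}. Assume that $\log\lambda\notin L^1(\omega_\Delta)$, and regard all densities as functions of $t\in[0,\pi]$. There are a point $t_0$ and a side of it such that $\log^-\lambda$ is not integrable on any neighborhood of $t_0$ on that side. Let $L_k\uparrow\infty$, with $L_1$ large. We can choose disjoint closed intervals $K_0,K_1,\ldots\subset(0,\pi)$ tending to $t_0$ such that
\[
\int_{K_k}\log^+\frac1{L_k\lambda}\,dt>k,\qquad k\ge1.
\]
Among the intervals $J$ obtained by repeated bisection of $K_k$, consider the maximal ones with $\frac n\pi\int_J\lambda\,dt\le1$. By Lebesgue's differentiation theorem, almost every $t\in K_k$ lies in such an interval $J_n(t)$ for all large $n$, and $\liminf_nn|J_n(t)|\ge1/\lambda(t)$. By Fatou's lemma, there is $n_k>n_{k-1}$ such that the finite family $\mathcal J_k$ of maximal intervals with $n_k|J|\ge L_k$ satisfies
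\[
\sum_{J\in\mathcal J_k}|J|\log(n_k|J|)>k.
\]
For $J\in\mathcal J_k$, let $M_J=\lfloor\log(n_k|J|)/(2C_0)\rfloor\ge\log(n_k|J|)/(4C_0)$. The $M_J$-clusters of $J$ have length at least $\frac12|J|(n_k|J|)^{-1/2}$. On each of them, add to $\lambda$ a continuous nonnegative bump with integral $3\pi/(4n_k)$. Its height can be taken to be $\lesssim(n_k|J|)^{-1/2}\le L_k^{-1/2}$.

The sum of all the bumps is continuous, and its integral is as small as we wish if $L_1$ is large. One more bump, on $K_0$, makes $\omega$ a probability measure. For $n=n_k$, the measure $\nu$ is $M_J$-clustered on every $J\in\mathcal J_k$. Lemma~\ref{lem:loss} gives \eqref{blow}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Replacing $\Psi(s)$ by $\Psi(s)\log(e+s)$, we may assume that integrability of $\rho\Psi(\rho)$ implies that of $\rho\log^+\rho$, and hence continuity of $V^\omega$. For $\ell_k<2^{-k}$, $k\ge1$, put
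\[
J_k=[2^{-k},2^{-k}+\ell_k],\qquad M_k=\lceil k/\ell_k\rceil,\qquad n_k=\big\lceil e^{1/(k^2\ell_k)}\big\rceil.
\]
On $J_k$, let $\varrho$ equal $1/n_k$ plus a function that vanishes off the $M_k$-clusters and is constant on each of them, with integral $3\pi/(4n_k)$ there. Then $\varrho\le e^{C_1k/\ell_k}$ on $J_k$ with an absolute $C_1$, and
\[
\int_{J_k}\log^-\varrho\,dt\le k^{-2}+\ell_k,\qquad\int_{J_k}\varrho\Psi(\varrho)\,dt\le\pi(M_k+1)e^{-1/(k^2\ell_k)}\Psi\big(e^{C_1k/\ell_k}\big).
\]
For fixed $k$, the last bound has lower limit zero as $\ell_k\to0$. Choose $\ell_k$ so that it is at most $2^{-k}$ and $n_k>n_{k-1}$. Outside $\bigcup J_k$, let $\varrho$ be the positive constant that makes $\omega$ a probability measure. Lemma~\ref{lem:loss} gives $\log E_{n_k}\ge ck-C$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $\varrho_n(t)=1+\frac12\cos2nt$. Then $e^{2nV^{\omega_n}(\cos t)}=4^ne^{\frac12\cos2nt}$. The product of this weight and $\cos nt$ has only odd multiples of $n$ as frequencies. So $T_n(\cos t)=2^{1-n}\cos nt$, and for every $n$,
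\[
E_n=\frac2\pi\int_0^\pi(1+\cos s)e^{\frac12\cos s}ds>2.\qedhere
\]
\end{proof}

\section{OPs with Varying Weights and Converging Supports}\label{sec:sub}

Let $\mu$ be a finite measure on $\R$ that is Szeg\H{o} on $\Delta$, and let $\Delta(\mu)$ be the convex hull of its support. Assume that
\emph{
\begin{itemize}
\item[$(1)$] $\omega_n$ are probability measures on intervals $\Delta_n\to\Delta$, and their pullbacks under the increasing affine maps $l_n:\Delta\to\Delta_n$ satisfy $(D)$;
\item[$(2)$] $\kappa_n\le0$ are Borel functions, $\kappa_n=0$ on $\Delta_n$, and $n\kappa_n(x)\to-\infty$ for $\mu$-almost every $x\notin\Delta$.
\end{itemize}}
Put $S(I):=\int\log v_I\,d\omega_I\in[-\infty,\infty)$. Following \cite{ADY,DY}, we call $\mu$ \emph{uniformly Szeg\H{o}} on $\Delta$ if $\log\mu'\circ l_n\to\log\mu'$ in $L^1(\omega_\Delta)$ for every sequence $\Delta_n\to\Delta$ with $\Delta_n\subseteq\Delta(\mu)$.

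\begin{theorem}\label{thm:sub}
Assume $(1)$ and $(2)$, and set $\sigma_n=e^{2n(V^{\omega_n}+\kappa_n)}\mu$. If $S(\Delta_n)\to S(\Delta)$, and in particular if $\Delta_n=\Delta$, then \eqref{poly} and \eqref{norm} hold. These formulae hold for all $(\omega_n,\kappa_n)$ as above with $\Delta_n\subseteq\Delta(\mu)$ if and only if $\mu$ is uniformly Szeg\H{o} on $\Delta$.
\end{theorem}

In \cite[Theorem~4.3]{DY}, $\mu$ has to be uniformly Szeg\H{o} even when $\Delta_n=\Delta$. The densities there are equicontinuous, obey power bounds, and vanish at the endpoints interior to $\Delta(\mu)$, and $\kappa_n$ obeys two-sided power bounds. These assumptions imply $(1)$ and $(2)$.

\begin{corollary}\label{cor:convex}
Let $\Phi:\R\to\R$ be convex and tend to $+\infty$ at $\pm\infty$. Normalize the variable so that its equilibrium measure $\omega$ has support $\Delta$, and let $c_\Phi$ be the value of $V^\omega+\Phi$ on $\Delta$. Then \eqref{poly} and \eqref{norm} hold with $\omega_n=\omega$ and $\sigma_n=e^{2n(c_\Phi-\Phi)}\mu$ for every finite measure $\mu$ on $\R$ that is Szeg\H{o} on $\Delta$.
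\end{corollary}

No smoothness is required here. For instance, $\Phi'$ may have a dense set of jumps.

\subsection{Proof of Theorem~\ref{thm:sub}}

Let $v_n=v_{\Delta_n}\circ l_n$. Since $l_n$ tends to the identity and $\mu'\in L^1(\R)$, we have $v_n\to v$ in measure. The functions $v_n$ are bounded in $L^1(\omega_\Delta)$, so $\log^+v_n$ are uniformly integrable. Fatou's lemma gives $\limsup S(\Delta_n)\le S(\Delta)$. By Scheff\'e's lemma, $S(\Delta_n)\to S(\Delta)$ if and only if $\log v_n\to\log v$ in $L^1(\omega_\Delta)$. As $v_n(x)=\pi l_n'\sqrt{1-x^2}\,\mu'(l_n(x))$, the measure $\mu$ is uniformly Szeg\H{o} exactly when this happens for all $\Delta_n\to\Delta$ in $\Delta(\mu)$.

Suppose that $S(\Delta_n)\to S(\Delta)$, and let $\mu_n$ be the pullback of $e^{2n\kappa_n}\mu$ under $l_n$. We have just verified $(B)$. For a bounded continuous $f\ge0$, condition $(2)$ and Fatou's lemma give
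\[
\limsup_{n\to\infty}\int f\,d\mu_n=\limsup_{n\to\infty}\int(f\circ l_n^{-1})e^{2n\kappa_n}d\mu\le\int_\Delta f\,d\mu,
\]
which is $(A)$ for $\mu_{|\Delta}$. Both $T_n/F_n$ and $E_n$ are invariant under the affine change of variable. So Theorem~\ref{thm:main} yields \eqref{poly} and \eqref{norm}.

Conversely, suppose that $\mu$ is not uniformly Szeg\H{o}. Then there are $\epsilon>0$ and intervals $I_k\to\Delta$ in $\Delta(\mu)$ with $S(I_k)<S(\Delta)-\epsilon$. With $I_k=[\alpha_k,\beta_k]$ associate the semicircle law on it and the function equal to $0$ on $I_k$ and to $-|(x-\alpha_k)(x-\beta_k)|^{3/2}$ elsewhere. Keep $k$ fixed, apply the first part on $I_k$ to $\mu+\delta\omega_{I_k}\ge\mu$, and let $\delta\to0$. This shows that $\limsup_nE_n\le2e^{S(I_k)}$ for these data. Choose $n_k>n_{k-1}$ with $E_{n_k}<2e^{S(\Delta)-\epsilon}$, and use the $k$-th data for $n_{k-1}<n\le n_k$. Then $(1)$ and $(2)$ hold, while \eqref{norm} fails. \qed

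\subsection{Proof of Corollary~\ref{cor:convex}}

It is classical \cite[Chapter~IV]{ST} that the support of $\omega$ is an interval and that, when it equals $\Delta$, we have $\int\Phi'd\omega_\Delta=0$, $\int y\Phi'(y)\,d\omega_\Delta(y)=1$, and $\omega=\rho\,\omega_\Delta$ with
\[
\rho(x)=(1-x^2)\int\frac{\Phi'(x)-\Phi'(y)}{x-y}\,d\omega_\Delta(y)\quad\text{almost everywhere}.
\]
Thus $\rho(\cos t)$ is $\sin t$ times the conjugate function of the bounded function $\Phi'(\cos t)$, and so $\rho\in L^2(\omega_\Delta)$. Since $\Phi'$ is nondecreasing, the integral above is at least
\[
\frac12\int|\Phi'(y)-\Phi'(x)|\,d\omega_\Delta(y)\ge\frac12\int y\big(\Phi'(y)-\Phi'(x)\big)d\omega_\Delta(y)=\frac12.
\]
Hence \eqref{fixed} holds. The function $\kappa=c_\Phi-V^\omega-\Phi$ is nonpositive, vanishes on $\Delta$, and is strictly concave on each component of $\R\setminus\Delta$. It is therefore negative there, and Theorem~\ref{thm:sub} applies with $\kappa_n=\kappa$. \qed

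\section{OPs with Varying Weights and Collapsing Supports}\label{sec:point}

Now let the intervals $\Delta_n$ shrink to a point $\eta$. Assume that
\emph{
\begin{itemize}
\item[(i)] $\omega_n$ are probability measures on $\Delta_n$ whose affine pullbacks to $\Delta$ satisfy $(D)$;
\item[(ii)] $\kappa_n:\R\to[-\infty,0]$ are Borel functions that vanish on $\Delta_n$ and satisfy $\kappa_n(x)\le C-c\dist(x,\Delta_n)/|\Delta_n|$ for some $c,C>0$;
\item[(iii)] $\mu_n$ are measures on $\R$ with uniformly bounded masses.
\end{itemize}}
Let $v_n$ be the Radon--Nikodym derivative of $\mu_n$ with respect to $\omega_{\Delta_n}$, and put
\[
S_n:=1+\int|\log v_n|\,d\omega_{\Delta_n}.
\]

\begin{theorem}\label{thm:point}
Assume {\rm(i)--(iii)}. If $|\Delta_n|S_n\to0$, then
\[
T_n\big(e^{2n(V^{\omega_n}+\kappa_n)}\mu_n\big)(z)=\big(1+\mathcal O(|\Delta_n|S_n)\big)F_n(z)
\]
locally uniformly in $\overline\C\setminus\{\eta\}$. If $|\Delta_n|S_n$ is merely bounded, $T_n/F_n$ need not tend to $1$.
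\end{theorem}

This contains \cite[Theorem~5.1]{DY}. The weights $w_N^{2N}$ considered there are constant multiples of $e^{2n(V^{\omega_n}+\kappa_n)}$, and (i) and (ii) follow from \cite[Lemmas~5.4 and~5.6]{DY}. That theorem requires $\int|\log v_I|\,d\omega_I\lesssim|I|^{-\gamma}$, with $\gamma<1$, for all intervals $I$ near $\eta$. Here only $I=\Delta_n$ matters, and $o(|I|^{-1})$ suffices.

\subsection{Proof of Theorem~\ref{thm:point}}

We keep the plan of \cite{DY}, which is to locate the zeros and then use the inner--outer factorization. Rescale so that $\Delta_n$ becomes $\Delta$. A closed set not containing $\eta$ is then mapped by \eqref{jouk} into a disk $|\zeta|\lesssim|\Delta_n|$. Let $\sigma_n$ be the rescaled measure of orthogonality. By \eqref{plane} with $g=0$, we have $E_n\lesssim1$. As in Lemma~\ref{lem:low}, $f_n=T_nG_n/F_n$ belongs to $H^2(\D)$, and
\begin{equation}\label{pt}
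e^{-S_n}\le f_n^2(0)\le\|f_n\|^2\le E_n\lesssim1.
\end{equation}

\begin{lemma}\label{lem:zeros}
Every zero $x$ of $T_n$ satisfies $|x|\lesssim1+S_n/n$.
\end{lemma}
\begin{proof}
Let $x_1$ be a zero of largest modulus $X$. We may assume that $X\ge6$. The monic polynomial $P(x)=xT_n(x)/(x-x_1)$ satisfies $|P|\le|T_n|/2$ for $|x|\le X/3$. For $|x|>X/3$ we have $|P(x)|\le(4|x|)^n$ and $e^{nV^{\omega_n}(x)}\le(2/|x|)^n$. By (ii) and (iii), with new constants $c,C>0$,
\[
E_n\le\int P^2d\sigma_n\le E_n/4+e^{n(C-cX)}.
\]
The claim follows from $E_n\ge e^{-S_n}$.
\end{proof}

Factor $T_n/F_n=B_nO_n$, where $O_n$ is outer and $B_n$ is a finite Blaschke product. The zeros $a_i$ of $B_n$ are real and correspond to the zeros of $T_n$ outside $\Delta$. By \eqref{pt}, $\int\log^+|f_n|\,dm\lesssim1$ and $\log f_n(0)\ge-S_n/2$. Jensen's formula and the identity $|O_n|=|f_n|/|G_n|$ on the circle give
\[
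\int\big|\log|O_n|\big|\,dm\lesssim S_n,\qquad\sum_i\log\frac1{|a_i|}\lesssim S_n.
\]
The first bound shows that $O_n(\zeta)/O_n(0)=1+\mathcal O(|\Delta_n|S_n)$ for $|\zeta|\lesssim|\Delta_n|$.

By Lemma~\ref{lem:zeros}, $1/|a_i|\lesssim1+S_n/n$. If $S_n\ge n$, then $\sum_i|a_i^{-1}-a_i|\lesssim S_n$, because there are at most $n$ terms. If $S_n<n$, the $a_i$ stay away from zero, so $|a_i^{-1}-a_i|\lesssim\log(1/|a_i|)$ and the same estimate holds. Hence
\[
\frac{B_n(\zeta)}{B_n(0)}=\prod_i\Big(1-\zeta\,\frac{a_i^{-1}-a_i}{1-a_i\zeta}\Big)=1+\mathcal O(|\Delta_n|S_n).
\]
Since $B_n(0)O_n(0)=1$, the asymptotic formula follows.

For the last assertion, take $\Delta_n=[-1/n,1/n]$, $\omega_n=\omega_{\Delta_n}$, and $\mu_n=v_n\omega_{\Delta_n}$ with $v_n(n^{-1}\cos t)=|2-e^{\ic t}|^{-2n}\le1$. Let $\kappa_n=-\infty$ off $\Delta_n$. Then (i)--(iii) hold and $S_n\le1+2n\log3$, so $|\Delta_n|S_n$ is bounded. With $nz=(\zeta+\zeta^{-1})/2$, the Bernstein--Szeg\H{o} formula \cite[Section~2.6]{Szego} gives
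\[
\frac{T_n(z)}{F_n(z)}=\Big(1-\frac\zeta2\Big)^n+\zeta^n\Big(\zeta-\frac12\Big)^n\to e^{-1/(4z)},\qquad z\ne0,
\]
because $n\zeta\to1/(2z)$. \qed

\end{document}
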